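\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On classical distance-regular graphs with $b=2$ and small $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a distance-regular graph with classical parameters
$(d,2,\alpha,\beta)$ and $d\ge3$ satisfies $\beta\ge\alpha(2^d-1)$.
Equality holds only for the bilinear forms graph $H_2(d,d)$
and the Grassmann graph $J_2(2d,d)$.
In particular, the parameters $(d,2,1,\beta)$ with $\beta<2^d-1$ never occur.
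Gavrilyuk and Vidali recently showed this for $\beta=2^d-2$ and $d\ge9$,
and for several other values of $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs with classical parameters $(d,b,\alpha,\beta)$ are at the centre of the
programme of Bannai and Ito~\cite{BI} to determine the distance-regular graphs
of large diameter.
The case $b=1$ was settled by Terwilliger~\cite[Theorem~6.1.1]{BCN},
and much of the case $b<-1$ by Weng~\cite{Weng}.
For $b\ge2$ the problem is open,
and new examples continue to appear~\cite{vDK,QXGK}.
Metsch~\cite{Metsch} identified the graphs for which $\beta$ is large
compared with the other parameters;
see~\cite{LK,KGLY} for more recent bounds on $\beta$ and $\alpha$.

This paper treats small $\beta$ when $b=2$.
Its starting point is the work of Gavrilyuk and Vidali~\cite{GV}.
They observed that if $\beta\le\alpha(2^d-1)$,
then the Terwilliger polynomial leaves only five possible eigenvalues
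for a local graph.
For $\alpha=1$ they excluded $\beta=2^d-3$, $\beta=2^d-4$
and a number of further values.
Their main theorem excludes $\beta=2^d-2$ when $d\ge9$.
They also report an unpublished AI-generated proof
of this last statement for $d\ge3$, which we have not seen.
In the range $2^{d-1}<\beta\le2^d-5$,
many parameter sets with five local eigenvalues remained open,
and only three parameter sets with $b=2$ and $\alpha\ne1$
were excluded there.

We settle the whole range $\beta\le\alpha(2^d-1)$,
for all $\alpha$ and all $d\ge3$.
Theorem~\ref{thm:main} states that every distance-regular graph
with classical parameters $(d,2,\alpha,\beta)$ and $d\ge3$ satisfies
\[
\beta\ge\alpha(2^d-1),
\]
with equality precisely for the graph $H_2(d,d)$
of bilinear $(d\times d)$-forms over $\mathbb{F}_2$
and the Grassmann graph $J_2(2d,d)$.

The characterization of $H_2(d,d)$ by its parameters
is due to Gavrilyuk and Koolen~\cite{GK19}, and we use it.
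The same authors~\cite{GKGr} characterized $J_2(2d,d)$ for $d\ge9$
(to our recollection, they also announced the case of odd $d$);
our argument covers every $d\ge3$.
The theorem also shows that no tight distance-regular graph
has classical parameters with $b=2$;
for earlier results on such graphs, see~\cite{JV17,KLL}.

The proof studies, inside the local graph at a vertex $x$,
the sets of vertices that are closer to, or farther from, a second vertex $w$.
Taking $w$ at distance $d$ from $x$, an integrality argument shows
that $-1$ and $-2$ cannot both be local eigenvalues.
When $-2$ is absent, taking $w$ at distance $2$ shows
that the local graphs are co-edge-regular.
This is an analogue of a theorem of Terwilliger on thin
graphs~\cite[Theorem~77]{Suzuki},
and looking for such an analogue was suggested in~\cite{GV}.
These two facts suffice for $\alpha=1$.
For other $\alpha$, one case reduces to $\alpha=1$
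by passing to the last subconstituent,
and the rest are excluded by counting and divisibility.

It is suggested in~\cite{GV} that every graph with classical parameters
$(d,2,1,\beta)$ may be a bilinear forms graph.
We do not prove this in full:
after~\cite{Metsch} and the present paper,
the range $2^d\le\beta\le2^{d+4}-2$ remains open.

\section{Local graphs in classical distance-regular graphs with $b=2$}

Our notation follows~\cite{BCN}, and $\partial$ denotes distance.
Throughout, $\G$ is a distance-regular graph with classical parameters
$(d,2,\alpha,\beta)$ and $d\ge3$. Thus
\[
b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i]s_i,
\]
where $[i]=2^i-1$ and $s_i=1+\alpha[i-1]$. We write
\begin{gather*}
m=[d-1],\qquad r=[d]=2m+1,\qquad s=s_d=1+\alpha m,\qquad u=\beta-s,\\
\sigma=\beta-\alpha,\qquad \phi=s/\beta,\qquad
\eps=u/\beta=1-\phi,\qquad \ell=a_1+1.
\end{gather*}
Then
\begin{gather*}
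k=r\beta,\qquad b_1=2m\sigma,\qquad c_2=3(1+\alpha),\qquad
c_d=k\phi,\qquad a_d=k\eps,\\
\ell=\beta+2\alpha m=\sigma+\alpha r,\qquad a_2=3u+9\alpha(m-1).
\end{gather*}
In particular, $3\alpha\in\Z$, $\beta$ is rational, and $u\ge0$.

By~\cite[Corollary~8.4.2]{BCN}, $\G$ is $Q$-polynomial
for the natural ordering $E_0,\dots,E_d$ of its primitive idempotents,
with $\theta_1=m\sigma-1$ and $\theta_d=-r$.
The cosine sequence of $\theta_1$ is an affine function of $2^{-i}$.
Hence the columns of $E_1$ can be scaled to vectors $\hat y$ with
\begin{equation}\label{eq:gram}
\langle\hat y,\hat z\rangle=R-4+2^{2-\partial(y,z)},\qquad
R=\frac{2k}{k-\theta_1}=\frac{2r}{m+1+\phi}.
\end{equation}
The three-term recurrence shows that the cosine sequence of $\theta_d$
is given by $\omega_0=1$ and
$\omega_{i+1}=-\omega_is_{i+1}/(\beta-\alpha[i])$.

Fix a vertex $x$, and let $M$ be the adjacency matrix of the local graph
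$\G(x)$ \emph{plus the identity matrix}, so that $M\one=\ell\one$.
For $w\in\G_i(x)$ with $i\ge1$, let $C_w$, $A_w$ and $B_w$
be the sets of vertices of $\G(x)$ at distance
$i-1$, $i$ and $i+1$ from $w$, respectively.
We identify these sets with their characteristic vectors.
No edge joins $C_w$ to $B_w$.

For a vector $\vv$ on $\G(x)$ with $\vv\perp\one$,
put $\hat\vv=\sum_y\vv(y)\hat y$. By \eqref{eq:gram},
\begin{equation}\label{eq:ip}
\langle\hat\vv,\hat x\rangle=0,\qquad
\langle\hat\vv,\hat y\rangle=((M+2I)\vv)(y),\qquad
\langle\hat\vv,\hat w\rangle=2^{1-i}\vv^\top(2C_w-B_w)
\end{equation}
for $y\in\G(x)$ and $w\in\G_i(x)$.
The next lemma is essentially known,
cf.~\cite[\S4.4]{BCN} and~\cite{GT}; we include a proof.

\begin{lemma}\label{lem:eig}
Let $\vv\perp\one$ be an eigenvector of $M$ with eigenvalue $\xi$,
and let $w\in\G_i(x)$ with $i\ge1$.
\begin{itemize}
\item[$(1)$] We have $-2\le\xi\le\sigma$.
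\item[$(2)$] If $\xi=-2$, then $\vv\perp 2C_w-B_w$.
\item[$(3)$] If $\xi=\sigma$, then $\vv\perp(\beta-\alpha[i])C_w+s_iB_w$.
\item[$(4)$] The vector $\vv$ is orthogonal to $C_z$ for all $z\in\G_d(x)$
if and only if $\xi\in\{-2,\sigma\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\vv$ by zero to all vertices of $\G$.
We have $\|\hat\vv\|^2=(\xi+2)\|\vv\|^2$,
and $\|E_d\vv\|^2$ is a positive multiple of
\[
(1-\omega_1)+(\omega_1-\omega_2)\xi
=\frac{\beta+1}{\beta}\Bigl(1-\frac\xi\sigma\Bigr).
\]
This gives (1) and, with \eqref{eq:ip}, also (2).

It also shows that $E_d\vv=0$ if and only if $\xi=\sigma$.
In that case the $w$-entry of $E_d\vv$ gives
\[
(\omega_{i-1}-\omega_i)\vv^\top C_w+(\omega_{i+1}-\omega_i)\vv^\top B_w=0,
\]
where the second term is absent if $i=d$.
The two coefficients are $-\omega_i(\beta+1)/s_i$
and $-\omega_i(\beta+1)/(\beta-\alpha[i])$.
This proves (3), and with (2) it proves the ``if'' part of (4).

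Conversely, suppose $\vv\perp C_z$ for all $z\in\G_d(x)$.
The function $z\mapsto\langle\hat\vv,\hat z\rangle$
lies in the column space of $E_1$.
By \eqref{eq:ip}, it vanishes on $\{x\}\cup\G_d(x)$
and equals $(\xi+2)\vv$ on $\G(x)$.
Multiplying it pointwise by $\prod_{h=2}^{d-1}(2^{-\partial(x,z)}-2^{-h})$
therefore gives a nonzero scalar times $(\xi+2)\vv$.
Each of the $d-2$ factors lies in the column space of $E_0+E_1$.
As $\G$ is $Q$-polynomial,
the product lies in the column space of $E_0+\dots+E_{d-1}$.
Hence $(\xi+2)E_d\vv=0$, and so $\xi\in\{-2,\sigma\}$.
\end{proof}

We also need the Terwilliger polynomial.
In our notation it reads as follows.

\begin{theorem}\label{thm:terw}
{\rm\cite[Theorem~4.2, Proposition~4.3]{GK15}}
Every eigenvalue $\xi$ of $M$ on $\one^\perp$ satisfies
$\xi(\xi+2)(\xi-\sigma)(\xi-2\alpha m)\le0$. \qed
\end{theorem}

\section{Spectra of local graphs when $\beta\le\alpha[d]$}

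\underline{Until Theorem~\ref{thm:main} we assume $\beta\le\alpha r$.}
In particular, $\alpha>0$ and $\sigma\le2\alpha m$.
The list of eigenvalues in the following lemma is from~\cite[\S3]{GV}.

\begin{lemma}\label{lem:five}
The eigenvalues of $M$ on $\one^\perp$ lie in $\{\sigma,0,-1,-2\}$.
The numbers $\sigma$, $\alpha r$ and $u$ are integers.
If $\alpha\notin\Z$, then $d$ is even.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eig}(1) and Theorem~\ref{thm:terw},
these eigenvalues lie in $[-2,0]\cup\{\sigma\}$.
Suppose $\xi\in(-2,0)$ is one of them.
Since $\sigma$ is rational,
all conjugates of the algebraic integer $\xi+1$ lie in $(-1,1)$,
and so $\xi=-1$.

As $\operatorname{tr}M=k>\ell$, the eigenvalue $\sigma$ occurs,
so it is an integer. Hence so is $\alpha r=k-r\sigma$.
If $\alpha\notin\Z$, then $3\mid r$, so $d$ is even and $3\mid m-1$.
In either case $u=\sigma-1-\alpha(m-1)$ is an integer.
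\end{proof}

For $w\in\G_d(x)$, put $\cc_w=C_w-\phi\one$, so that $\cc_w\perp\one$.
The next proposition is the key step.

\begin{proposition}\label{prop:four}
There is a number $\delta\in\{0,1\}$,
depending only on the parameters of $\G$,
with the following properties.
\begin{itemize}
\item[$(1)$] The number $(\ell+\delta)\phi$ is an integer,
and $\delta=0$ if $u=0$.
\item[$(2)$] $M\cc_w=-\delta\cc_w$ for all $w\in\G_d(x)$.
\item[$(3)$] The eigenvalues of $M$ on $\one^\perp$
lie in $\{\sigma,-\delta,-2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $u=0$, then $\phi=1$ and $\cc_w=0$,
and $\delta=0$ works by Lemma~\ref{lem:eig}(4).
So assume $0<\phi<1$, and let $w\in\G_d(x)$.
By Lemmas~\ref{lem:eig}(4) and~\ref{lem:five},
we can write $\cc_w=\cc'+\cc''$ with $M\cc'=0$ and $M\cc''=-\cc''$.
Consider the integer vectors
\[
X=MC_w=\ell\phi\one-\cc'',\qquad Y=X+C_w=(\ell+1)\phi\one+\cc'.
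\]
Let $h\in\Z$ and $h'\in\{h,h+1\}$.
The integers $X(y)-h$ and $Y(y)-h'$ differ by at most $1$,
so their product is nonnegative.
Since $\one$, $\cc'$ and $\cc''$ are pairwise orthogonal, we obtain
\begin{equation}\label{eq:key}
0\le\sum_{y\in\G(x)}(X(y)-h)(Y(y)-h')=k(\ell\phi-h)((\ell+1)\phi-h').
\end{equation}

Taking $h'=h$ shows that no integer lies strictly between
$\ell\phi$ and $(\ell+1)\phi$.
Taking $h'=h+1$ shows that none lies strictly between
$(\ell+1)\phi-1$ and $\ell\phi$.
Hence $(\ell+\delta)\phi\in\Z$ for some $\delta\in\{0,1\}$,
and $\delta$ is unique because $0<\phi<1$.

Now take $h=h'=(\ell+\delta)\phi$.
Then every term of the sum in \eqref{eq:key} vanishes,
so $X(y)\le h\le Y(y)$ for all $y$.
If $\delta=0$, then $X$ has mean $h$, so $X$ is constant and $\cc''=0$.
If $\delta=1$, then $Y$ has mean $h$, so $Y$ is constant and $\cc'=0$.
This proves (2).
An eigenvector of $M$ for the eigenvalue $\delta-1$
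is then orthogonal to every $C_w$ with $w\in\G_d(x)$,
which Lemma~\ref{lem:eig}(4) forbids. This proves (3).
\end{proof}

Let $P$ be the orthogonal projection onto the kernel of $M+\delta I$,
and define
\begin{gather*}
n=(2\alpha m+\delta)\eps,\qquad t=n/m,\\
\gamma=\alpha(1+2\phi),\qquad W=(M+2I)(\sigma I-M)+\gamma J.
\end{gather*}

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[$(1)$] We have $W=(2-\delta)(\sigma+\delta)P$,
and every diagonal entry of $W$ equals $2\sigma\eps$.
\item[$(2)$] The number $n$ is an integer.
Two distinct nonadjacent vertices of $\G(x)$
have on average $3\alpha-t$ common neighbours in $\G(x)$.
\item[$(3)$] If $\delta=0$, then $\sigma+2\mid2\alpha rm$.
If $\delta=1$, then $\sigma+1\mid2ru$ and $\sigma+2\mid2r(s-1-u)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $W\one=0$, since
$(\ell+2)(\ell-\sigma)=\alpha r(\beta+2s)=\gamma k$.
So Proposition~\ref{prop:four}(3) gives the formula for $W$.
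The diagonal entries of $M$ and $M^2$ are $1$ and $\ell$,
so those of $W$ are $3\sigma-2-\ell+\gamma=2\sigma\eps$.

Next, $n=1+3\alpha m+\delta-(\ell+\delta)\phi$ is an integer.
If distinct nonadjacent vertices $y,z$ have $\mu$ common neighbours in $\G(x)$,
then $W(y,z)=\gamma-\mu$.
For fixed $y$, these $b_1$ entries sum to $-(MW)(y,y)=2\delta\sigma\eps$.
The average of $\mu$ is therefore $\gamma-\delta\eps/m=3\alpha-t$.

Finally, the trace of $(M+\delta I)(M-\sigma I)$ on $\one^\perp$ is
\[
k(\ell+\delta-\sigma-\delta\sigma)-(\ell+\delta)\alpha r
=r\sigma\bigl(2\alpha m-\delta(\beta-1)\bigr).
\]
This equals $(2-\delta)(\sigma+2)$ times the multiplicity of $-2$.
That multiplicity is thus $\sigma\alpha rm/(\sigma+2)$ if $\delta=0$,
and $\sigma r(s-1-u)/(\sigma+2)$ if $\delta=1$.
If $\delta=1$, the multiplicity of $-1$ is
$\operatorname{tr}P=2\sigma ru/(\sigma+1)$.
Part (3) follows.
\end{proof}

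\begin{lemma}\label{lem:bessel}
We have $0\le t\le2-\delta$.
If $t=2$, then $(m+1)\hat w=\hat\cc_w-\phi\hat x$ for all $w\in\G_d(x)$.
\end{lemma}

\begin{proof}
If $u=0$, then $t=0$. Otherwise $\|\cc_w\|^2=rs\eps>0$.
By \eqref{eq:gram} and \eqref{eq:ip}, we have $\hat\cc_w\perp\hat x$ and
\[
\|\hat\cc_w\|^2=(2-\delta)rs\eps,\qquad
\langle\hat w,\hat\cc_w\rangle=\frac{2rs\eps}{m+1},\qquad
\langle\hat w,\hat x\rangle=-\frac{R\phi}{m+1}.
\]
Bessel's inequality for $\hat w$ now gives
\[
\frac{4rs\eps}{(2-\delta)(m+1)^2}
\le R-\frac{R\phi^2}{(m+1)^2}=\frac{2r(m+\eps)}{(m+1)^2},
\]
which simplifies to $n\le(2-\delta)m$.
If $t=2$, then $\delta=0$ and equality holds,
so $\hat w$ equals its projection onto the span of $\hat\cc_w$ and $\hat x$.
\end{proof}

For $w\in\G_i(x)$ with $i\ge1$, define
\[
Z_w=(M+2I)C_w-s_i(\one+2C_w-B_w).
\]
This vector vanishes on $B_w$.
When $i=2$, the set $C_w$ is the $\mu$-graph of $x$ and $w$, and
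\begin{equation}\label{eq:Z}
Z_w(y)=\begin{cases}
|\G(y)\cap C_w|-3\alpha&\text{if $y\in C_w$,}\\
|\G(y)\cap C_w|-1-\alpha&\text{if $y\in A_w$.}
\end{cases}
\end{equation}
In this case we define $t_w$ by $Z_w^\top C_w=-t_wc_2$.

\begin{lemma}\label{lem:Z}
We have $PZ_w=Z_w$ for all $w\ne x$.
If $w\in\G_2(x)$, then $\|Z_w\|^2=(2\alpha+\delta)t_wc_2$.
The average of $t_w$ over $\G_2(x)$ is $t$.
\end{lemma}

\begin{proof}
Since $k+2c_i-b_i=[i](\ell+2)$, we have $Z_w\perp\one$.
Since $\sigma+2-2s_i=\beta-\alpha[i]$,
parts (2) and (3) of Lemma~\ref{lem:eig} show that $Z_w$
is orthogonal to the eigenspaces of $-2$ and $\sigma$.
Hence $PZ_w=Z_w$.
For $i=2$, taking the inner product of the definition of $Z_w$ with $Z_w$ gives
$\|Z_w\|^2=(2-\delta-2s_2)Z_w^\top C_w$, as required.

By \eqref{eq:Z}, the graph $C_w$ has average valency $3\alpha-t_w$.
Adjacent vertices $y,z\in\G(x)$ lie in $C_w$
for exactly $a_1-1-|\G(x)\cap\G(y)\cap\G(z)|$ vertices $w\in\G_2(x)$.
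This is also the number of induced paths $y,z,z'$ in $\G(x)$.
Summing over ordered pairs $(y,z)$ and using Lemma~\ref{lem:W}(2), we get
$\sum_w(3\alpha-t_w)c_2=kb_1(3\alpha-t)$.
The claim follows, since $k_2c_2=kb_1$.
\end{proof}

\begin{proposition}\label{prop:thin}
Suppose $\delta=0$, and put $g=\beta-3\alpha$.
\begin{itemize}
\item[$(1)$] $PB_w=0$ for all $w\ne x$.
\item[$(2)$] Every $\mu$-graph of $\G$ is regular of valency $3\alpha-t$.
Hence $t=2\alpha\eps\in\{0,1,2\}$.
\item[$(3)$] If $w\in\G_2(x)$ and $v\in A_w$,
then $v$ has $2g\phi-gZ_w(v)/\alpha$ neighbours in $B_w$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (1) is trivial for $w\in\G_d(x)$.
Let $w\in\G_i(x)$ with $1\le i<d$. Then
\[
Z_w=PZ_w=s_iPB_w-2(s_i-1)PC_w.
\]
Since $Z_w\perp B_w$, it follows that
$s_i\|PB_w\|^2=2(s_i-1)B_w^\top PC_w$.
On the other hand,
\[
\sum_{w\in\G_i(x)}C_wB_w^\top=p^2_{i-1,i+1}(J-M),
\]
and $P(J-M)=0$. Summing over $w$ therefore proves (1).

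Now let $i=2$, so that $Z_w=-2\alpha PC_w$. We claim that
\begin{equation}\label{eq:MB}
MB_w=(g-2)B_w-2gC_w-\frac g\alpha Z_w+2g\phi\one.
\end{equation}
Both sides have projection zero onto the kernel of $M$.
Their projections onto the eigenspaces of $-2$ and $\sigma$
agree by Lemma~\ref{lem:eig}(2),(3).
Their inner products with $\one$ agree because $b_2=(r-3)g$
and $(\ell-g+2)(r-3)+2c_2=2rs$.
This proves \eqref{eq:MB}.

The left side of \eqref{eq:MB} vanishes on $C_w$, and $g>0$ since $b_2>0$.
Hence $Z_w$ is constant on $C_w$, with value $-2\alpha\eps=-t$.
Part (2) now follows from \eqref{eq:Z} and Lemma~\ref{lem:bessel},
as $3\alpha\in\Z$.
Evaluating \eqref{eq:MB} at $v$ gives (3).
\end{proof}

\section{Classical distance-regular graphs with $\alpha=1$}

\begin{theorem}\label{thm:one}
A distance-regular graph with classical parameters $(d,2,1,\beta)$,
where $d\ge3$ and $\beta\le2^d-1$, has $\beta=2^d-1$
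and is isomorphic to $H_2(d,d)$.
\end{theorem}

\begin{proof}
Here $s=m+1=2^{d-1}$, and $\beta=\sigma+1$ is an integer with $s\le\beta<2s$.

Suppose $\delta=0$.
Then $t=2\eps<1$, so $t=0$ by Proposition~\ref{prop:thin}(2),
and hence $\beta=m+1$.
By Lemma~\ref{lem:W}(3), $m+2$ divides $2rm$,
which is congruent to $12$ modulo $m+2$.
This is impossible, as $m+2$ is odd and at least $5$.

Thus $\delta=1$, and so $\beta>s$.
Since $n=r-rs/\beta$ is an integer, $\beta$ divides $rs$.
By Lemma~\ref{lem:W}(3), $\beta+1$ divides $2r(r-\beta)$,
and hence it divides $2r(r+1)=4rs$.
Therefore $4rs=e\beta(\beta+1)$ for a positive integer $e$,
and $e<8$ because $r<2s$ and $\beta>s$.
As $s$ is a power of $2$ and $8\nmid e$,
it follows that $s$ divides $\beta$ or $\beta+1$.
This forces $\beta=2s-1=2^d-1$.
By~\cite[Theorem~1.3]{GK19},
the only graph with classical parameters $(d,2,1,2^d-1)$ is $H_2(d,d)$.
\end{proof}

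\begin{remark}
For $d=4$, the cases left open in~\cite{GV} are $\beta=11$ and $\beta=14$,
with intersection arrays
\begin{alignat*}{2}
\{165,140,96,32;&\,1,6,28,120\}&\quad&\text{\rm($20\,736$ vertices) and}\\
\{210,182,132,56;&\,1,6,28,120\}&&\text{\rm($50\,625$ vertices).}
\end{alignat*}
Both are excluded by Theorem~\ref{thm:one}.
\end{remark}

\section{The last subconstituent and the Grassmann graph}

\underline{In this section we assume $t=2$.}
Then $\delta=0$ by Lemma~\ref{lem:bessel},
so $\eps=1/\alpha$ and $u=\beta/\alpha$.

\begin{proposition}\label{prop:sub}
For every vertex $w$, the subgraph induced on $\G_d(w)$
is isomorphic to $H_2(d,d)$.
Moreover, $\alpha=2$ and $\beta=2r$.
\end{proposition}

\begin{proof}
Let $x,y\in\G_d(w)$ with $\partial(x,y)=i\ge1$,
and use $x$ as the base vertex.
Take the inner product of the identity in Lemma~\ref{lem:bessel} with $\hat y$.
Since $(m+1)\langle\hat w,\hat y\rangle=-R\phi$, this gives
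\[
\langle\hat\cc_w,\hat y\rangle
=\phi(\langle\hat x,\hat y\rangle-R)=-2^{2-i}[i]\phi.
\]
By Proposition~\ref{prop:thin}(1), we have $\cc_w^\top B_y=0$,
so \eqref{eq:ip} yields $\cc_w^\top C_y=-[i]\phi$.
The set $\G(x)\cap\G_d(w)$ has characteristic vector $\eps\one-\cc_w$
and size $ru$. Hence
\begin{align*}
|C_y\cap\G_d(w)|&=\eps c_i+[i]\phi=[i](1+[i-1]),\\
|B_y\cap\G_d(w)|&=\eps b_i=(r-[i])(u-[i]).
\end{align*}
The first number is positive,
so distances in the subgraph $\G_d(w)$ agree with those in $\G$.
The second is positive for $i<d$.
Thus $\G_d(w)$ is distance-regular with classical parameters $(d,2,1,u)$.

As $u=\beta/\alpha\le r$,
Theorem~\ref{thm:one} shows that $u=r$ and $\G_d(w)\cong H_2(d,d)$.
So $\beta=\alpha r$, and $r=u=\alpha r-1-\alpha m$ gives $\alpha=2$.
\end{proof}

The graph $\G$ thus has the parameters of $J_2(2d,d)$.
To identify it, we use a consequence of the
Numata--Cohen--Cooperstein theorem~\cite[Theorem~9.3.8]{BCN}.

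\begin{theorem}\label{thm:ncc}
{\rm\cite[\S5.2]{GKGr}}
A distance-regular graph with the intersection array of $J_2(2d,d)$,
all of whose local graphs are isomorphic to the $2$-clique extension
of the $(r\times r)$-grid, is isomorphic to $J_2(2d,d)$. \qed
\end{theorem}

The idea of obtaining congruences from triple intersection numbers,
used in the first half of the next proof, comes from~\cite{GKGr}.

\begin{proposition}\label{prop:grass}
The graph $\G$ is isomorphic to $J_2(2d,d)$.
\end{proposition}

\begin{proof}
We have $\phi=\eps=\frac12$, $\sigma=4m$, $\gamma=4$, $a_1=8m+1$
and $k_d=2^{d^2}$. In particular, $W=8mP$ is an integer matrix.

Let $D$ be the distance-$d$ matrix of $\G$, and let $M\vv=0$.
By Proposition~\ref{prop:thin}(1), the vector $D\vv$ is supported on $\G_d(x)$,
where its $w$-entry is $-\vv^\top\cc_w$. Hence
\[
\sum_{w\in\G_d(x)}(\vv^\top\cc_w)^2=\vv^\top D^2\vv
=(k_d-p^1_{dd})\|\vv\|^2=\frac{k_d}2\|\vv\|^2.
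\]
Since each $\cc_w$ lies in the kernel of $M$, it follows that
$\sum_w\cc_w\cc_w^\top=\frac12k_dP$.
The entries of $\cc_w$ are $\pm\frac12$,
so $2k_dP=k_dW/(4m)$ is an integer matrix.
As $m$ is odd, $m$ divides every entry of $W$.

By Proposition~\ref{prop:thin}(2),
distinct nonadjacent vertices $y,z$ of $\G(x)$
have $4$ common neighbours in $\G(x)$, so $W(y,z)=0$ for such pairs.
Fix $y\in\G(x)$, let $\Omega=\G(x)\cap\G(y)$,
and put $f(z)=W(y,z)/m\in\Z$ for $z\in\Omega$.
By the definition of $W$, the vertex $z$ has valency $m(4-f(z))$ in $\Omega$.
From $W(y,y)=4m$, $W\one=0$ and $W^2=8mW$ we get
\[
\sum_{z\in\Omega}f(z)=-4,\qquad\sum_{z\in\Omega}f(z)^2=16.
\]
Hence $\sum|f(z)|\le16$, and the positive values of $f$ sum to at most $6$.

Nonadjacent vertices $z,z'\in\Omega$
have at most $3$ common neighbours in $\Omega$,
so their valencies sum to at most $8m+2$.
As $m\ge3$, this means $f(z)+f(z')\ge0$.
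Choose $z$ with $f(z)=-c<0$, so that $1\le c\le4$.
Then $z$ has $m(4-c)$ non-neighbours $z'$ in $\Omega$,
each with $f(z')\ge c$.
Thus $3c(4-c)\le6$, which forces $c=4$.

Consequently $z$ is adjacent to all other vertices of $\Omega$,
and these all have valency $4m$ in $\Omega$.
Since $y$ was arbitrary, $\G(x)$ is the $2$-clique extension
of a strongly regular graph with parameters $(r^2,2r-2,r-2,2)$.
As $r\ne4$, the latter is the $(r\times r)$-grid
by Shrikhande's theorem~\cite{Shr}.
Now apply Theorem~\ref{thm:ncc}.
\end{proof}

\section{Nonexistence in the remaining cases}

By Lemma~\ref{lem:bessel} and Proposition~\ref{prop:thin}(2),
either $t=2$ or $t\le1$.

\underline{In this section we assume $t\le1$ and $\alpha\ne1$.}
Thus $n\le m$, and we aim for a contradiction.
Define the integer $j=2u-n$.
From $n(s+u)=(2s-2+\delta)u$ we obtain
\begin{equation}\label{eq:j}
j\beta=u(2u+2-\delta),\qquad j(2\alpha m+\delta-n)=n(n+2-\delta).
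\end{equation}
If $u>0$, then $j\ge1$ and $n\ge1$,
and the second equation together with $n\le m$ gives
\begin{equation}\label{eq:jbound}
(2\alpha-1)j\le n+2-\delta,\quad\text{with strict inequality if $\delta=1$.}
\end{equation}

\begin{lemma}\label{lem:int}
The parameter $\alpha$ is an integer.
\end{lemma}

\begin{proof}
Suppose not. Choose $w\in\G_2(x)$ with $t_w\le t$;
by Lemma~\ref{lem:Z}, $t_w\ge0$.
The entries of $Z_w$ on $C_w$ are integers with sum $-t_wc_2$,
so their squares sum to at least $t_wc_2$.
Lemma~\ref{lem:Z} then gives
\[
\sum_{y\in A_w}Z_w(y)=t_wc_2,\qquad
\sum_{y\in A_w}Z_w(y)^2\le2\alpha t_wc_2.
\]
By \eqref{eq:Z}, the entries on $A_w$ all lie in $\pm\frac13+\Z$
for one fixed sign, and so they satisfy
$Z_w(y)^2\pm\frac13Z_w(y)\ge\frac29$.
Summing over $A_w$, we obtain
\begin{equation}\label{eq:frac}
2\alpha(m-1)\le\tfrac29a_2\le(6\alpha+1)(1+\alpha)t.
\end{equation}
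In particular, $t>0$, so $u>0$.

The integer $3\beta=3\sigma+3\alpha$ is prime to $3$,
so $3\mid j$ by the first equation in \eqref{eq:j}.
Then \eqref{eq:jbound} gives $6\alpha\le m+5$,
and \eqref{eq:frac} gives
\[
2(m-1)\le6\alpha+7+1/\alpha\le m+15.
\]
Since $d$ is even, it follows that $m=7$
and $\alpha\in\{\frac13,\frac23,\frac43,\frac53\}$.

If $\alpha<1$, then $\beta\le\alpha r<2s-1$,
and so $n\le(2s-1)\eps<s-1=7\alpha$.
Hence $1\le n\le7\min(1,\alpha)$ in all cases.
By \eqref{eq:j} and $3\mid j$,
the integer $42\alpha+3\delta-3n$ divides $n(n+2-\delta)$.
If $\delta=0$, then $t=1$, so $n=7$ and $\alpha>1$;
but neither $35$ nor $49$ divides $63$.
If $\delta=1$, then the inequality $42\alpha+3-3n\le n(n+1)$ leaves
\[
(\alpha,n)\in\{(\tfrac23,4),\ (\tfrac43,6),\ (\tfrac43,7),\ (\tfrac53,7)\}.
\]
These require $19\mid20$, $41\mid42$, $38\mid56$ and $52\mid56$,
respectively, a contradiction.
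\end{proof}

From now on, $\alpha\ge2$ is an integer.

\begin{lemma}\label{lem:delta}
We have $\delta=0$.
\end{lemma}

\begin{proof}
Suppose $\delta=1$, and put $T=\sigma+1=u+\alpha(m-1)+2$.
By \eqref{eq:jbound}, we have $n\ge(2\alpha-1)j$.
Hence $u=(n+j)/2\ge\alpha$ and $T\ge\alpha n+2$.

By Lemma~\ref{lem:W}(3), $N=2ru/T$ is an integer.
Put $p=\alpha N-2n$.
Using $\alpha r=2s-2+\alpha$, $(2s-1)u=n\beta$ and $T=\beta-\alpha+1$, we find
\begin{equation}\label{eq:p}
pT=2(\alpha-1)(u+n)=(\alpha-1)(3n+j)<(3\alpha-2)n.
\end{equation}
Thus $p\in\{1,2\}$, and $p=2$ if $\alpha$ is even.
For $\alpha=2$ this contradicts \eqref{eq:p}, since $2T>4n$.
So $\alpha\ge3$.

Again by Lemma~\ref{lem:W}(3), $T+1$ divides $2r(s-1-u)$.
Since $s-1-u=T+\alpha-2-2u$, this says that
\[
e=\frac{2r(\alpha-3)+2N}{T+1}
\]
is an integer. Put $h=4(\alpha-3)-\alpha e$, so that $\alpha\mid h+12$.
Substituting $\alpha r=2(T+1)-2u+3\alpha-6$ and $\alpha N=2n+p$ gives
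\begin{equation}\label{eq:h}
h(T+1)=2(\alpha-5)n+2(\alpha-3)j-6(\alpha-2)(\alpha-3)-2p.
\end{equation}
For $\alpha=3$ and $\alpha=4$, the right side equals $-4n-2p$
and $-2(n-j)-12-2p$, respectively.
It then lies strictly between $-\alpha(T+1)$ and $0$,
contrary to $\alpha\mid h$.

So $\alpha\ge5$.
The right side of \eqref{eq:h} is less than $2\alpha n$, so $h\le1$.
Using $T+1\ge\alpha n+3$, $j\ge1$, $p\le2$ and $n\ge2\alpha-1$, we also get
\[
(h+1)(T+1)\ge(3\alpha-10)n+2\alpha-7-6(\alpha-2)(\alpha-3)\ge9\alpha-33>0.
\]
Hence $h\in\{0,1\}$.

If $h=1$, then $\alpha=13$.
Now $T$ is even by \eqref{eq:p} and odd by \eqref{eq:h}, a contradiction.
If $h=0$, then $\alpha\in\{6,12\}$ and $p=2$.
For $\alpha=12$ we get $7n+9j=272$ with $n\ge23j$,
which has no solution in positive integers.
For $\alpha=6$ we get $n+3j=38$ with $n\ge11j$,
so $(n,j)$ is $(35,1)$ or $(32,2)$.
Then \eqref{eq:j} gives $12m=1294$ or $12m=559$, and both are impossible.
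\end{proof}

Thus $t\in\{0,1\}$.
We treat both values with one inequality.

\begin{lemma}\label{lem:count}
If $Z_w(v)=0$ for some $w\in\G_2(x)$ and $v\in A_w$, then
\[
\beta-7u\le12\alpha-6-\tfrac{21}2t.
\]
\end{lemma}

\begin{proof}
Terwilliger's balanced set condition~\cite[Theorem~3.3]{Ter95},
applied to the pair $x,w$ and the distances $1,3$, states that
\[
\sum_{y\in\G(x)\cap\G_3(w)}\hat y-\sum_{y\in\G(w)\cap\G_3(x)}\hat y
=\frac{b_2}2(\hat x-\hat w).
\]
Taking the inner product with $\hat v$ and using \eqref{eq:gram}, we obtain
\[
|\G(w)\cap\G_3(x)\cap\G_2(v)|=2\,|\G(v)\cap B_w|.
\]
The right side equals $4g\phi$ by Proposition~\ref{prop:thin}(3).
Let $U$ be the set of vertices of $\G(w)$
within distance $2$ of both $x$ and $v$. Then
\[
|U|=k-b_2-4g\phi=3\beta+3\alpha(r-3)-4g\phi.
\]

By \eqref{eq:Z}, the vertices $x,v,w$ have $1+\alpha\ge3$ common neighbours.
Let $y_1,y_2,y_3$ be three of them.
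Their closed neighbourhoods in $\G(w)$ are contained in $U$.
Let $M'$ and $W'$ be the matrices $M$ and $W$ for the base vertex $w$.
Since $\sigma\ge2$, the closed neighbourhoods of $y_a$ and $y_b$
($a\ne b$) meet in
\[
M'^2(y_a,y_b)\le\sigma-2+\gamma-W'(y_a,y_b)
\]
vertices.
As $W'$ is positive semidefinite with diagonal entries $2\sigma\eps$,
we have $\sum_{a<b}W'(y_a,y_b)\ge-3\sigma\eps$.
Inclusion--exclusion gives
\[
|U|\ge3\ell-3(\sigma-2+\gamma)-3\sigma\eps.
\]
Substituting $\gamma=3\alpha-t$, $\beta\eps=u$ and $2\alpha\eps=t$
yields the claim.
\end{proof}

\begin{lemma}\label{lem:t1}
We have $t\ne1$.
\end{lemma}

\begin{proof}
Suppose $t=1$.
The $\mu$-graphs are $(3\alpha-1)$-regular on $3\alpha+3$ vertices,
so $\alpha$ is odd.
We have $n=m$ and $\beta=2\alpha u$, and \eqref{eq:j} gives
\[
m+2=(2\alpha-1)j,\qquad u=\alpha j-1,\qquad \sigma+2=2\alpha^2j-3\alpha+2.
\]
Recall that $\sigma+2$ divides $2\alpha rm$.
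If $\alpha=3$, then $18m\equiv-1$ and $9r\equiv8$ modulo $\sigma+2=18j-7$.
So $18j-7$ divides $8$, which is absurd.

Hence $\alpha\ge5$. For $w\in\G_2(x)$,
Lemma~\ref{lem:Z} and Proposition~\ref{prop:thin}(2) give
\[
\sum_{y\in A_w}Z_w(y)^2=3(2\alpha-1)(\alpha+1)<9\alpha(2\alpha-4)\le a_2,
\]
where we used $m\ge2\alpha-3$.
The integer vector $Z_w$ therefore vanishes somewhere on $A_w$.
By Lemma~\ref{lem:count}, $(2\alpha-7)u\le12\alpha-\frac{33}2$,
so $u\le14$ and $m=2u-j<28$.
Since $2\alpha-1\ge9$ divides $m+2$,
the pair $(\alpha,m)$ is $(5,7)$ or $(9,15)$.
Then $\sigma+2$ is the prime $37$ or $137$, respectively,
and it does not divide $2\alpha rm$.
\end{proof}

\begin{lemma}\label{lem:t0}
We have $t\ne0$.
\end{lemma}

\begin{proof}
Suppose $t=0$. Then $u=0$, $\beta=1+\alpha m$ and $c_d=k$.
For $w\in\G_2(x)$ we have $Z_w=0$ by Lemma~\ref{lem:Z}, and $A_w$ is nonempty.
Lemma~\ref{lem:count} gives $m<12$, so $d\in\{3,4\}$.

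If $d=3$, then $b_2=4$, $a_3=0$ and $k_3=4b_1/c_2$.
Each vertex of $\G_3(x)$ is at distance $2$
from $k(b_2-1)/c_2$ vertices of $\G_3(x)$.
Hence $3k<4b_1$, that is, $21(3\alpha+1)<24(2\alpha+1)$.
This fails for $\alpha\ge2$.

If $d=4$, then $\sigma+2=6\alpha+3$ divides $2\alpha rm=210\alpha$.
So $2\alpha+1$ divides $35$, and $\alpha\in\{2,3,17\}$.
For none of these values is
\[
k_4=\frac{64(6\alpha+1)(4\alpha+1)}{(\alpha+1)(3\alpha+1)}
\]
an integer.
\end{proof}

We now drop all standing assumptions.

\begin{theorem}\label{thm:main}
Let $\G$ be a distance-regular graph with classical parameters
$(d,2,\alpha,\beta)$ and $d\ge3$. Then
\[
\beta\ge\alpha(2^d-1),
\]
with equality if and only if $\G$ is isomorphic to $H_2(d,d)$ or $J_2(2d,d)$.
\end{theorem}

\begin{proof}
These two graphs have classical parameters $(d,2,1,2^d-1)$
and $(d,2,2,2^{d+1}-2)$, so they attain equality.
Conversely, suppose $\beta\le\alpha(2^d-1)$.
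If $\alpha=1$, then $\G\cong H_2(d,d)$ by Theorem~\ref{thm:one}.
If $\alpha\ne1$, then Lemmas~\ref{lem:int}, \ref{lem:delta},
\ref{lem:t1} and~\ref{lem:t0} rule out $t\le1$.
Hence $t=2$, and $\G\cong J_2(2d,d)$ by Proposition~\ref{prop:grass}.
\end{proof}

\begin{corollary}
There is no tight distance-regular graph with classical parameters
$(d,2,\alpha,\beta)$ and $d\ge3$.
\end{corollary}

\begin{proof}
By~\cite[Proposition~2]{JV17},
such a graph has $\alpha>0$ and $\beta=1+\alpha(2^{d-1}-1)$.
As $\alpha\ge\frac13$, this gives $\beta<\alpha(2^d-1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains all the nonexistence results of~\cite{GV}
for classical parameters with $b=2$.
It also gives new proofs for the parameters $(3,2,1,6)$ and $(3,2,3,15)$,
which Belousov and Makhnev~\cite{BM18,BM19} treated individually.
The bound $\beta\ge\alpha[d]$ does not hold for every $b$:
it fails for the alternating forms graphs with classical parameters
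$(d,4,3,2^{2d-1}-1)$.
\end{remark}

\section*{AI use statement}
This paper was written by an AI system.
No computer search or computer algebra is used in the proofs.

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito,
\emph{Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, 1984.

\bibitem{BM18} I.~N.~Belousov and A.~A.~Makhnev,
Distance-regular graphs with intersection arrays $\{42,30,12;1,6,28\}$
and $\{60,45,8;1,12,50\}$ do not exist,
\emph{Sib. \`Elektron. Mat. Izv.} 15 (2018).

\bibitem{BM19} I.~N.~Belousov and A.~A.~Makhnev,
Distance-regular graph with intersection array $\{105,72,24;1,12,70\}$
does not exist,
\emph{Sib. \`Elektron. Mat. Izv.} 16 (2019).

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{vDK} E.~R.~van Dam and J.~H.~Koolen,
A new family of distance-regular graphs with unbounded diameter,
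\emph{Invent. Math.} 162 (2005), 189--193.

\bibitem{GK15} A.~L.~Gavrilyuk and J.~H.~Koolen,
The Terwilliger polynomial of a $Q$-polynomial distance-regular graph
and its application to pseudo-partition graphs,
\emph{Linear Algebra Appl.} 466 (2015), 117--140.

\bibitem{GK19} A.~L.~Gavrilyuk and J.~H.~Koolen,
A characterization of the graphs of bilinear $(d\times d)$-forms
over $\mathbb{F}_2$,
\emph{Combinatorica} 39 (2019), 289--321.

\bibitem{GKGr} A.~L.~Gavrilyuk and J.~H.~Koolen,
On a characterization of the Grassmann graphs, arXiv:1806.02652.

\bibitem{GV} A.~L.~Gavrilyuk and J.~Vidali,
On local spectra of classical distance-regular graphs with $b=2$,
arXiv:2611.02986.

\bibitem{GT} J.~T.~Go and P.~Terwilliger,
Tight distance-regular graphs and the subconstituent algebra,
\emph{European J. Combin.} 23 (2002), 793--816.

\bibitem{JV17} A.~Juri\v{s}i\'c and J.~Vidali,
Restrictions on classical distance-regular graphs,
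\emph{J. Algebraic Combin.} 46 (2017), 571--588.

\bibitem{KGLY} J.~H.~Koolen, H.-J.~Ge, C.~Lv and Q.~Yang,
A Bose-Laskar-Hoffman theory for $\mu$-bounded graphs
with fixed smallest eigenvalue, arXiv:2502.05520.

\bibitem{KLL} J.~H.~Koolen, J.-H.~Lee, S.-D.~Li, Y.-H.~Li, X.~Liang
and Y.-Y.~Tan,
On the (non-)existence of tight distance-regular graphs: a local approach,
arXiv:2312.05595.

\bibitem{LK} C.~Lv and J.~H.~Koolen,
Bounding the parameter $\beta$ of a distance-regular graph
with classical parameters, arXiv:2410.22994.

\bibitem{Metsch} K.~Metsch,
On a characterization of bilinear forms graphs,
\emph{European J. Combin.} 20 (1999), 293--306.

\bibitem{QXGK} Z.~Qiao, Z.-J.~Xia, H.-J.~Ge and J.~H.~Koolen,
Three new families of distance-regular graphs with unbounded diameter,
arXiv:2612.05259.

\bibitem{Shr} S.~S.~Shrikhande,
The uniqueness of the $L_2$ association scheme,
\emph{Ann. Math. Statist.} 30 (1959), 781--798.

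\bibitem{Ter95} P.~Terwilliger,
A new inequality for distance-regular graphs,
\emph{Discrete Math.} 137 (1995), 319--332.

\bibitem{Suzuki} P.~Terwilliger,
\emph{Lecture Note on Terwilliger Algebra}, edited by H.~Suzuki.

\bibitem{Weng} C.-W.~Weng,
Classical distance-regular graphs of negative type,
\emph{J. Combin. Theory Ser. B} 76 (1999), 93--116.

\end{thebibliography}

\end{document}
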